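\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\GF}{\mathsf{GF}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\Qv}{\mathsf{Q}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\dfour}[1]{\Delta^{(4)}_{#1}}

\title{On Tumanov's conjecture for finite modular lattices}
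\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08C15, (06C05, 06B20, 08A40)}
\keywords{quasi-identity, finite basis, modular lattice, quasivariety,
equational domain}

\begin{document}

\begin{abstract}
Tumanov conjectured that a finite modular lattice has a finite basis of
quasi-identities only if the quasivariety it generates is a variety.
We disprove this conjecture by a lattice whose simple homomorphic images
have length at most six, and we prove it for all finite modular lattices
whose simple homomorphic images have length at most three. Furthermore,
we show that every finite modular lattice is a direct factor of a
counterexample.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The identities of a finite lattice always have a finite
basis~\cite{McK70}. For quasi-identities the corresponding statement
fails, even for modular lattices~\cite{Bel78}, and Gorbunov and
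Smirnov~\cite{GorSmi79} asked which finite lattices have a finite basis of
quasi-identities. One sufficient condition is evident: it is enough that the
quasivariety generated by the lattice is a variety. In 1984,
Tumanov~\cite{Tum84} gave a method for showing that no finite basis exists,
and he conjectured that the evident condition is also necessary.
Dziobiak~\cite{Dzi89} found a non-modular lattice for which it is not. For
modular lattices the conjecture has, to our knowledge, remained open; it is
recorded as such in~\cite{LutVorNur22,BasLut23}, where further modular
lattices without a finite basis are given. The general finite basis theorems
for quasivarieties~\cite{Pig88,MarMcK04,DziMarMcKNur09} rest on properties
of relative congruences or on closure under homomorphic images.

In this paper, we settle the modular case. There is a finite modular lattice
that has a finite basis of quasi-identities and generates a quasivariety
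that is not a variety (Theorem~\ref{thm:counterexample}). The example is
built from a simple lattice~$S$ with $39$ elements, which consists of two
Fano planes and four diamonds. The quasivariety omits~$S$, but it contains a
subdirect product of~$S$ and the lattice~$M_4$ of length two with four
atoms. Such examples are plentiful: every finite modular lattice is a direct
factor of all members of an increasing sequence of finite modular lattices
that alternately do and do not have a finite basis, and none of whose
quasivarieties is a variety (Theorem~\ref{thm:alternating}).

One lemma is related to universal algebraic geometry. An algebra is an
\emph{equational domain} if its algebraic sets are closed under binary
unions, and by~\cite[Theorem~2.5]{DanMyaRem10} it suffices to test the
single disjunction ``$x_1=x_2$ or $x_3=x_4$''. Aichinger, Behrisch and
Rossi~\cite[Theorem~4.8]{AicBehRos23} show that in a finite Mal'cev algebra
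with a non-Abelian monolith this disjunction is expressed by polynomial
equations, and for the two-element set they express it by one equation in
the majority operation~\cite[Remark~6.7]{AicBehRos23}. We apply their
equation to finite simple lattices (Proposition~\ref{prop:delta}). It yields
a form of J\'onsson's Lemma~\cite{Jon67}, by which a homomorphism onto a
simple lattice that is found on a small sublattice can be traced back to the
whole lattice. In our example, a finite lattice belongs to the quasivariety
exactly when each of its homomorphisms onto~$S$ has a suitable companion
onto~$M_4$. Tracing back companions bounds the number of variables that a
basis needs (Theorem~\ref{thm:finite-basis}). For this to work, $M_4$ must
not be a homomorphic image of a sublattice of~$S$. We achieve this by
placing~$M_4$ only in the pattern along which~$S$ is glued together, in the
sense of~\cite{Her73,Cze82}.

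Finally, we show that the conjecture is correct when the gluing pattern is a
chain. A finite modular lattice has no finite basis as soon as its
quasivariety omits one simple lattice of this kind from its variety
(Theorem~\ref{thm:linear}). Consequently, Tumanov's condition characterizes
the existence of a finite basis among all finite modular lattices whose
simple homomorphic images have length at most three
(Theorem~\ref{thm:length-three}). The simple homomorphic images of our
counterexample have length at most six; we do not decide what happens for
the bounds four and five.

\section{Notation and Preliminaries}\label{sec:preliminaries}

For $n\in\N=\{1,2,\dots\}$ we set $[n]=\{1,\dots,n\}$. We refer
to~\cite{BurSan81} for universal algebra and to~\cite{Gra11} for lattice
theory. Lattices have the operations $\wedge$ and~$\vee$ only; thus constant
maps are homomorphisms, and each factor of a direct product embeds into the
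product. Simple lattices have at least two elements. A lattice is
\emph{$n$-generated} if it has a generating set with at most~$n$ elements. A
\emph{section} of a lattice is a homomorphic image of one of its
sublattices. A section of a section is a section, and passing to a section
of a finite lattice increases neither cardinality nor length.

We write~$\two$ for the chain $0<1$. For $m\geq3$, the lattice~$M_m$
consists of $0$, $1$ and~$m$ atoms $a_1,\dots,a_m$, and we view~$M_j$ as a
sublattice of~$M_m$ when $3\leq j\leq m$. The lattice~$M_m$ is simple, and
each of its non-distributive sublattices consists of $0$, $1$ and at least
three atoms. For a finite non-zero vector space~$E$, the lattice $\Sub(E)$
of its subspaces is modular and simple. We shall use two further standard
facts. Every finite modular lattice is a subdirect product of simple
lattices. A finite modular lattice is complemented if and only if its top
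element is a join of atoms, and in this case all of its intervals are
complemented.

Let~$L$ be a finite lattice. By $\Var(L)$ and $\Qv(L)$ we denote the variety
and the quasivariety generated by~$L$. The variety $\Var(L)$ is locally
finite, and each of its finite members is a section of a finite power
of~$L$. A lattice lies in $\Qv(L)$ if and only if its homomorphisms
into~$L$ separate points. In particular, a simple lattice lies in $\Qv(L)$
if and only if it embeds into~$L$. We call~$L$ \emph{finitely q-based} if
$\Qv(L)$ is the class of models of a finite set of quasi-identities.

\begin{theorem}[\cite{McK70}]\label{thm:mckenzie}
For every finite lattice~$L$, the variety $\Var(L)$ has a finite basis of
identities.
\end{theorem}

The following reformulation of the finite basis property is well known.

\begin{lemma}\label{lem:variables}
A finite lattice~$L$ is finitely q-based if and only if there is $n\in\N$
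such that $\Qv(L)$ contains every finite $B\in\Var(L)$ all of whose
$n$-generated sublattices lie in $\Qv(L)$. For such an~$n$, the quasivariety
$\Qv(L)$ is defined within $\Var(L)$ by finitely many quasi-identities
in~$n$ variables.
\end{lemma}
\begin{proof}
If there is a finite basis, we take for~$n$ a bound on the number of
variables in its members. Conversely, let~$n$ be as stated, and let~$F$ be
the free lattice of $\Var(L)$ on~$n$ generators. We represent each of its
finitely many elements by a term. For $\theta\subseteq F^2$ and $u,v\in F$
we form the quasi-identity
\begin{equation}\label{eq:qi}
\bigwedge_{(s,t)\in\theta}s\approx t\ \longrightarrow\ u\approx v.
\end{equation}
Let~$\Sigma$ consist of a finite basis of $\Var(L)$ and of those
quasi-identities~\eqref{eq:qi} that hold in~$L$, and let~$B$ be a model
of~$\Sigma$. An $n$-generated sublattice of~$B$ is isomorphic to $F/\theta$
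for some congruence~$\theta$. If $(u,v)\notin\theta$, then~\eqref{eq:qi}
fails in~$B$, hence in~$L$, and so some homomorphism $F/\theta\to L$
separates the classes of~$u$ and~$v$. Thus $F/\theta\in\Qv(L)$. Every
finitely generated sublattice of~$B$ is finite, and therefore lies in
$\Qv(L)$ by the choice of~$n$. It follows that $B\in\Qv(L)$.
\end{proof}

Let $p\colon C\to S$ be a surjective homomorphism of finite lattices. For
$s\in S$ we write $\alpha_p(s)$ and $\beta_p(s)$ for the least and the
greatest element of $p^{-1}(s)$, cf.~\cite{McK72}. If $s\leq p(c)$, then
$p(\alpha_p(s)\wedge c)=s$, and so $\alpha_p(s)\leq c$. It follows
that~$\alpha_p$ preserves binary joins; dually, $\beta_p$ preserves binary
meets. In particular, both maps are monotone. We record two more elementary
observations.

\begin{lemma}\label{lem:elementary}
The following statements hold.
\begin{enumerate}[\upshape(a)]
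\item\label{item:lift} If~$M_k$ is a section of a finite lattice, then it
embeds into that lattice.
\item\label{item:convex} Let~$R$ be a subdirect product of lattices~$S$
and~$T$. If $(s,t_1),(s,t_2)\in R$ and $t_1\leq t\leq t_2$, then
$(s,t)\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\eqref{item:lift}, let $p\colon C\to M_k$ be a surjective homomorphism
with~$C$ finite. Set $z=\beta_p(0)$ and $b_i=\alpha_p(a_i)\vee z$. Then
$p(b_i)=a_i$, and for $i\neq j$ we have $b_i\vee b_j=\alpha_p(1)\vee z$.
Moreover, $b_i\wedge b_j$ lies above~$z$ and is mapped to~$0$, so it
equals~$z$. Hence $b_1,\dots,b_k$ generate a copy of~$M_k$.

For~\eqref{item:convex}, choose~$s'$ with $(s',t)\in R$. Then
$(s,t)=((s',t)\vee(s,t_1))\wedge(s,t_2)$.
\end{proof}

\section{Equational additivity in simple lattices}\label{sec:additivity}

A subset of~$D^n$ is \emph{algebraic} over a lattice~$D$ if it is the
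solution set of a system of polynomial equations.
By~\cite[Theorem~2.5]{DanMyaRem10}, see
also~\cite[Theorem~3.4]{AicBehRos23}, the algebraic sets are closed under
binary unions if and only if
\[
\dfour{D}=\{(x_1,x_2,x_3,x_4)\in D^4\mid x_1=x_2\text{ or }x_3=x_4\}
\]
is algebraic. Let $\med(x,y,z)=(x\wedge y)\vee(x\wedge z)\vee(y\wedge z)$.
For unary polynomials~$f$ and~$h$ we consider the equation
\begin{equation}\label{eq:median}
\med(f(x_1),f(x_2),h(x_3))\approx\med(f(x_1),f(x_2),h(x_4)).
\end{equation}
Up to the names of the variables, the case where~$f$ and~$h$ are the
identity is the equation of~\cite[Remark~6.7]{AicBehRos23}.

\begin{proposition}\label{prop:delta}
Let~$D$ be a lattice.
\begin{enumerate}[\upshape(a)]
\item\label{item:delta-holds} Every tuple in~$\dfour{D}$
solves~\eqref{eq:median}, for all unary polynomials $f,h$ of~$D$.
\item\label{item:delta-fails} If~$D$ is finite and simple, then every tuple
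in $D^4\setminus\dfour{D}$ violates~\eqref{eq:median} for some unary
polynomials $f,h$ of~$D$.
\end{enumerate}
In particular, $\dfour{D}$ is algebraic over every finite simple
lattice~$D$.
\end{proposition}
\begin{proof}
If $x_1=x_2$, then both sides of~\eqref{eq:median} are equal to $f(x_1)$,
and if $x_3=x_4$, they are the same expression. This
proves~\eqref{item:delta-holds}.

For~\eqref{item:delta-fails}, fix a covering pair $u\prec v$ in~$D$, and let
$a\neq b$. As~$D$ is simple, $(u,v)$ lies in the congruence generated by
$(a,b)$. Hence there are $u=z_0,z_1,\dots,z_n=v$ and unary
polynomials~$f_i$ with $\{z_{i-1},z_i\}=\{f_i(a),f_i(b)\}$. The polynomial
$e(x)=(x\vee u)\wedge v$ maps~$D$ into $\{u,v\}$ and fixes~$u$ and~$v$. So
for some~$i$, the polynomial $f=e\circ f_i$ satisfies
$\{f(a),f(b)\}=\{u,v\}$. For $c\neq d$ we likewise find~$h$ with
$\{h(c),h(d)\}=\{u,v\}$. At $(a,b,c,d)$ the two sides of~\eqref{eq:median}
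take the distinct values $h(c)$ and $h(d)$.
\end{proof}

We shall use these equations in the following way. The statement is a finite
case of J\'onsson's Lemma~\cite{Jon67}; the proof follows the pattern
of~\cite[Lemma~3.7 and Proposition~3.8]{AicBehRos23}.

\begin{lemma}\label{lem:additivity}
Let~$g$ be a homomorphism from a lattice~$C$ onto a finite simple
lattice~$D$, and let $\theta_1,\dots,\theta_n$ be congruences of~$C$ with
$\theta_1\cap\dots\cap\theta_n\subseteq\ker g$. Then
$\theta_i\subseteq\ker g$ for some $i\in[n]$.
\end{lemma}
\begin{proof}
Suppose that no~$\theta_i$ is contained in $\ker g$. We show by induction
on~$i$ that $\theta_1\cap\dots\cap\theta_i\nsubseteq\ker g$, which is a
contradiction for $i=n$. Let $(a,b)\in\theta_1\cap\dots\cap\theta_i$ and
$(c,d)\in\theta_{i+1}$ be pairs outside $\ker g$. By
Proposition~\ref{prop:delta}\eqref{item:delta-fails}, some
equation~\eqref{eq:median} over~$D$ fails at $(g(a),g(b),g(c),g(d))$. We
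replace each of its coefficients by a preimage under~$g$, and we let~$a'$
and~$b'$ be the values of the two resulting sides at $(a,b,c,d)$. Then
$g(a')\neq g(b')$. For each $j\leq i+1$, the image of $(a,b,c,d)$ in
$(C/\theta_j)^4$ lies in $\dfour{C/\theta_j}$. Thus
Proposition~\ref{prop:delta}\eqref{item:delta-holds} gives
$(a',b')\in\theta_j$.
\end{proof}

\begin{corollary}\label{cor:simple}
Let $L_1,\dots,L_t$ be finite lattices, and let $L=L_1\times\dots\times L_t$.
\begin{enumerate}[\upshape(a)]
\item\label{item:sections} Every finite simple member of $\Var(L)$ is a
section of some~$L_i$.
\item\label{item:variety} If~$L$ is modular, then $\Qv(L)$ is a variety if
and only if every simple section of~$L$ embeds into~$L$.
\end{enumerate}
\end{corollary}
\begin{proof}
A finite member of $\Var(L)$ is a homomorphic image of a sublattice of a
finite product of copies of the~$L_i$. Applying Lemma~\ref{lem:additivity}
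to the kernels of the projections gives~\eqref{item:sections}.

If $\Qv(L)$ is a variety, then it contains the simple sections of~$L$, and
so they embed into~$L$. Conversely, if they do, then
by~\eqref{item:sections} all finite simple members of $\Var(L)$ lie in
$\Qv(L)$. Hence so do all finite members, and local finiteness yields
$\Qv(L)=\Var(L)$.
\end{proof}

\section{A finite basis theorem for modular lattices}\label{sec:basis}

In this section, $\VV$ is a variety generated by a finite modular lattice,
and~$\Sim$ is a set of representatives of the isomorphism types of its
finite simple members. By Corollary~\ref{cor:simple}, the set~$\Sim$ is
finite. We fix distinct $S,T\in\Sim$ and a subdirect product
$R\leq S\times T$, and we set
\begin{equation}\label{eq:L}
L=R\times\prod_{D\in\Sim\setminus\{S\}}D.
\end{equation}
Every member of~$\Sim$ is a homomorphic image of~$L$, and so $\Var(L)=\VV$.
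Throughout the section we assume:
\begin{itemize}
\item[(A)] $S$ is not a section of any $D\in\Sim\setminus\{S\}$.
\end{itemize}
We write a homomorphism into~$R$ as a pair $(f,g)$, where~$f$ maps into~$S$
and~$g$ maps into~$T$.

\begin{lemma}\label{lem:membership}
A finite lattice $B\in\VV$ belongs to $\Qv(L)$ if and only if for every
surjective homomorphism $p\colon B\to S$ there is a homomorphism
$(f,g)\colon B\to R$ with $\ker f=\ker p$.
\end{lemma}
\begin{proof}
The points of~$B$ are separated by its homomorphisms onto members of~$\Sim$.
If the condition holds, we may replace each homomorphism onto~$S$ by one
into~$R$, and hence $B\in\Qv(L)$.

Conversely, let $B\in\Qv(L)$, and let $p\colon B\to S$ be a surjective
homomorphism. The points of~$B$ are separated by the homomorphisms into
members of $\Sim\setminus\{S\}$ together with the first components of the
homomorphisms into~$R$; here we use $T\in\Sim\setminus\{S\}$. By
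Lemma~\ref{lem:additivity}, one of these finitely many maps, say~$f$,
satisfies $\ker f\subseteq\ker p$. Then~$S$ is a section of the codomain
of~$f$. By~(A), $f$ is the first component of a homomorphism into~$R$. As
$\ker f$ has at most $|S|$ classes, it equals $\ker p$.
\end{proof}

Note that~$f$ is necessarily onto~$S$ in this lemma. This leads to the
following notion.

\begin{definition}[Shadow]
A \emph{shadow} of~$R$ is the projection to~$T$ of a sublattice of~$R$ whose
projection to~$S$ is all of~$S$.
\end{definition}

\begin{theorem}\label{thm:finite-basis}
Suppose that, in addition to~\textup{(A)}, the following conditions hold.
\begin{itemize}
\item[\textup{(B)}] Every shadow of~$R$ is simple.
\item[\textup{(C)}] For each $D\in\Sim$, every homomorphism from a
sublattice of~$D$ onto a shadow of~$R$ extends to a homomorphism from~$D$
into~$T$.
\end{itemize}
Then $\Qv(L)$ is not a variety, and~$L$ is finitely q-based. Within~$\VV$,
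the quasivariety $\Qv(L)$ is defined by quasi-identities in $2|S|$ variables.
\end{theorem}
\begin{proof}
Assume that $S\in\Qv(L)$. Lemma~\ref{lem:membership} gives a homomorphism
$(f,g)\colon S\to R$ with~$f$ bijective. The image of~$g$ is a shadow, so
by~(B) the map~$g$ is not constant. Hence it embeds the simple lattice~$S$
into~$T$, contradicting~(A). Thus $S\notin\Qv(L)$, and $\Qv(L)$ is not a
variety.

We now verify the condition of Lemma~\ref{lem:variables} for $n=2|S|$. Let
$B\in\VV$ be finite, with all of its $n$-generated sublattices in $\Qv(L)$,
and let $p\colon B\to S$ be a surjective homomorphism. Let~$C$ be the
sublattice of~$B$ generated by
\[
\{\alpha_p(s)\mid s\in S\}\cup\{\beta_p(s)\mid s\in S\}.
\]
Then $C\in\Qv(L)$ and $p(C)=S$. By Lemma~\ref{lem:membership}, there is a
homomorphism $(f,g)\colon C\to R$ with $\ker f=\ker(p|_C)$. So
$f=\sigma\circ p|_C$ for an automorphism~$\sigma$ of~$S$, and $g(C)$ is a
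shadow, which is simple by~(B).

Next, we extend~$g$ to~$B$. The homomorphisms from~$B$ onto members
of~$\Sim$ separate the points of~$C$. By Lemma~\ref{lem:additivity}, one of
them, say $\pi\colon B\to D$, satisfies $\ker(\pi|_C)\subseteq\ker g$. Hence
$g=h\circ\pi|_C$ for a homomorphism~$h$ from $\pi(C)$ onto $g(C)$. By~(C),
$h$ extends to a homomorphism $\hat h\colon D\to T$, and
$q=\hat h\circ\pi$ extends~$g$.

Let $b\in B$ and $s=p(b)$. Since $\alpha_p(s)\leq b\leq\beta_p(s)$, we have
\[
g(\alpha_p(s))\leq q(b)\leq g(\beta_p(s)).
\]
The pairs $(\sigma(s),g(\alpha_p(s)))$ and $(\sigma(s),g(\beta_p(s)))$ are
values of $(f,g)$, and so they lie in~$R$. By
Lemma~\ref{lem:elementary}\eqref{item:convex}, $(\sigma(s),q(b))\in R$. Thus
$(\sigma\circ p,q)$ is a homomorphism from~$B$ into~$R$ whose first
component has the same kernel as~$p$. As~$p$ was arbitrary,
Lemma~\ref{lem:membership} yields $B\in\Qv(L)$.
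\end{proof}

\section{Finitely based quasivarieties that are not varieties}
\label{sec:examples}

We now construct lattices to which Theorem~\ref{thm:finite-basis} applies.
Let~$r$ and~$k$ be integers with
\begin{equation}\label{eq:rk}
r\geq3\quad\text{and}\quad 2^{\lfloor r/2\rfloor}+1<k\leq2^r-1.
\end{equation}
The smallest choice is $r=3$, $k=4$. Let~$E$ be a vector space of
dimension~$2r$ over $\GF(2)$, and let~$U$ be a subspace of dimension~$r$. We
choose distinct hyperplanes $H_1,\dots,H_k$ of~$U$ and distinct subspaces
$P_1,\dots,P_k$ of~$E$ that have dimension $r+1$ and contain~$U$. For
$m\geq k$ we define maps $\lo,\up\colon M_m\to\Sub(E)$ by the table
\[
\begin{array}{c|cccc}
t & 0 & a_i\ (i\leq k) & a_i\ (i>k) & 1\\\hline
\lo(t) & \{0\} & H_i & U & U\\
\up(t) & U & P_i & U & E
\end{array}
\]
and we set
\[
R_m=\{(X,t)\in\Sub(E)\times M_m\mid \lo(t)\subseteq X\subseteq\up(t)\}.
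\]
Let~$S$ be the projection of~$R_m$ to $\Sub(E)$. It does not depend on~$m$,
since it is the union of the \emph{lower block} $[\{0\},U]$, the \emph{upper
block} $[U,E]$ and the~$k$ \emph{middle blocks} $[H_i,P_i]$, all taken as
intervals of $\Sub(E)$. Each middle block is a copy of~$M_3$. One of its
atoms is~$U$, and we call the other two its \emph{private} elements. A
private element~$X$ of $[H_i,P_i]$ has dimension~$r$ and satisfies
$X\cap U=H_i$ and $X+U=P_i$. All other elements of~$S$ are comparable
with~$U$.

\begin{lemma}\label{lem:R}
The set~$S$ is a sublattice of $\Sub(E)$, and~$R_m$ is a subdirect product
of~$S$ and~$M_m$. Every shadow of~$R_m$ contains~$M_k$, and so it is
isomorphic to~$M_i$ for some~$i$ with $k\leq i\leq m$.
\end{lemma}
\begin{proof}
For distinct $i,j\in[k]$ we have $H_i+H_j=U=P_i\cap P_j$. Hence $\lo$
preserves joins and $\up$ preserves meets; in particular, both are monotone.
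For $(X,t),(X',t')\in R_m$ we obtain
\[
\lo(t\vee t')=\lo(t)+\lo(t')\subseteq X+X'\subseteq\up(t\vee t'),
\]
and the dual inclusions hold for meets. Thus~$R_m$ is a sublattice of
$\Sub(E)\times M_m$, and its projection~$S$ is a sublattice of $\Sub(E)$.
Since $(U,t)\in R_m$ for all~$t$, the product is subdirect.

Let~$X$ be a private element of $[H_i,P_i]$. It is incomparable with~$U$,
and it contains no~$H_j$ with $j\neq i$. So $(X,a_i)$ is the only element
of~$R_m$ with first component~$X$. Every shadow therefore contains
$a_1,\dots,a_k$.
\end{proof}

\begin{lemma}\label{lem:S-simple}
The lattice~$S$ is simple and modular, and its length is~$2r$.
\end{lemma}
\begin{proof}
Only simplicity needs proof. We first check that each covering pair
$X\prec Y$ of~$S$ lies in one block. If~$X$ is a private element of
$[H_i,P_i]$, then $\dim Y>r$, so~$Y$ contains $X+U=P_i$, and hence $Y=P_i$.
The case where~$Y$ is private is dual. Otherwise $X$ and~$Y$ are both
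comparable with~$U$, and they lie together in the lower or in the upper
block.

A non-trivial congruence of~$S$ collapses a covering pair. As every block is
simple, it collapses a whole block. The middle block $[H_i,P_i]$ shares the
elements $H_i,U$ with the lower block and the elements $U,P_i$ with the
upper block. Hence the congruence collapses every block. Since all blocks
contain~$U$, it has only one class.
\end{proof}

\begin{lemma}\label{lem:no-section}
The lattice~$M_k$ is not a section of~$S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:elementary}\eqref{item:lift}, it suffices to exclude a
sublattice of~$S$ isomorphic to~$M_k$. Suppose that there is one, with
bottom~$Z$, top~$W$ and atoms $Y_1,\dots,Y_k$. For $i\neq j$ we have
$\dim Y_i+\dim Y_j=\dim Z+\dim W$. As $k\geq3$, all~$Y_i$ have the same
dimension~$h$, and there is $d\geq1$ with $\dim Z=h-d$ and $\dim W=h+d$.

\textbf{Case} $h\neq r$: All~$Y_i$ lie in the lower block, or all of them
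lie in the upper block. The same block contains~$Z$ and~$W$, and so
$2d\leq r$. The~$k$ subspaces $Y_i/Z$ of $W/Z$ intersect pairwise trivially,
whence $k(2^d-1)\leq2^{2d}-1$. Thus $k\leq2^d+1$,
contradicting~\eqref{eq:rk}.

\textbf{Case} $h=r$: Each~$Y_i$ is equal to~$U$ or private. If two of them
lie in a common middle block, then~$Z$ and~$W$ are the bottom and the top of
that block, and so $k\leq3$. Otherwise they are private elements of~$k$
different middle blocks, and we may assume that $Y_i\in[H_i,P_i]$. For
$i\neq j$ we have $Y_i\cap Y_j\subseteq P_i\cap P_j=U$, and therefore
$Z=H_i\cap H_j$. Hence $H_1,\dots,H_k$ all contain one subspace of
codimension two in~$U$, and again $k\leq3$. This contradicts~\eqref{eq:rk}.
\end{proof}

Let~$K$ be a modular lattice with fewer than~$k$ elements, possibly a
one-element lattice. For $m\geq k$, let $\VV_m=\Var(K\times S\times M_m)$,
and let~$\Sim_m$ be a set of representatives of the finite simple members
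of~$\VV_m$ that contains~$S$ and $M_3,\dots,M_m$. For $k\leq j\leq m$ we set
\[
L_{j,m}=R_j\times\prod_{D\in\Sim_m\setminus\{S\}}D.
\]
This is the lattice~\eqref{eq:L} for $\VV=\VV_m$, $T=M_j$ and $R=R_j$.

\begin{proposition}\label{prop:family}
Let $k\leq j\leq m$. Then $\Qv(L_{j,m})$ is not a variety, and $L_{j,m}$ is
finitely q-based if and only if $j=m$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:simple}, each $D\in\Sim_m\setminus\{S\}$ is a section
of~$K$, of~$S$ or of~$M_m$. In the first two cases $|D|<|S|$, and in the
third case~$D$ has length at most two. Hence~(A) holds. Condition~(B) holds
by Lemma~\ref{lem:R}.

\textbf{Case} $j=m$: We verify~(C). Let $D\in\Sim_m$, and let~$h$ be a
homomorphism from a sublattice~$D_0$ of~$D$ onto a shadow. Then~$M_k$ is a
section of~$D$. By Lemma~\ref{lem:no-section} and $|K|<k$, the lattice~$D$
is a section of neither~$S$ nor~$K$. So it is a non-distributive section
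of~$M_m$, that is, $D=M_l$ with $l\leq m$. The non-distributive
sublattice~$D_0$ consists of $0$, $1$ and at least three atoms. It is thus
simple, and~$h$ is an embedding that preserves~$0$ and~$1$. As $l\leq m$, we
can extend~$h$ to an embedding of~$M_l$ into~$M_m$. Now
Theorem~\ref{thm:finite-basis} gives both claims.

\textbf{Case} $j<m$: Since $L_{j,m}$ embeds into $L_{m,m}$, the first case
shows that $\Qv(L_{j,m})$ omits~$S$; hence it is not a variety. For
$n\in\N$, let~$B_n$ be the set of all
$(X,t_1,\dots,t_n)\in S\times M_{j+1}^n$ such that
\begin{enumerate}[(1)]
\item $(X,t_i)\in R_{j+1}$ for all $i\in[n]$,
\item $t_1\leq\dots\leq t_n$, and
\item at most one~$t_i$ is equal to $a_{j+1}$.
\end{enumerate}
The first two conditions are preserved by joins and meets. Suppose that a
join of two elements of~$B_n$ has the entry $a_{j+1}$ in positions $i<i'$.
Then one of the two elements has the entry $a_{j+1}$ in position~$i$, and
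hence the entry~$1$ in position~$i'$, which is impossible. The argument for
meets is dual. Thus~$B_n$ is a finite lattice in~$\VV_m$. It contains
$(X,t,\dots,t)$ for every $(X,t)\in R_k$, and $(U,0,\dots,0,t,1,\dots,1)$
for every $t\in M_{j+1}$ in every position. So it is a subdirect product
of~$S$ and~$n$ copies of $M_{j+1}$.

If~$B_n$ belonged to $\Qv(L_{j,m})$, then by Lemmas~\ref{lem:membership}
and~\ref{lem:R} it would have a homomorphism onto some~$M_i$ with
$k\leq i\leq j$. By Lemma~\ref{lem:additivity}, $M_i$ would be a homomorphic
image of one of the simple lattices~$S$ and $M_{j+1}$, which it is not.
Hence $B_n\notin\Qv(L_{j,m})$.

Now let~$C$ be a sublattice of~$B_n$ with fewer than~$n$ generators. By~(3),
there is a position~$i$ in which no generator has the entry $a_{j+1}$. Then
$(X,t_i)\in R_j$ holds for all elements of~$C$. Thus~$C$ embeds into
$R_j\times M_{j+1}^{n-1}$, which belongs to $\Qv(L_{j,m})$. By
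Lemma~\ref{lem:variables}, $L_{j,m}$ is not finitely q-based.
\end{proof}

We are ready to refute Tumanov's conjecture.

\begin{theorem}\label{thm:counterexample}
There is a finitely q-based finite modular lattice~$L$ such that $\Qv(L)$ is
not a variety and every simple homomorphic image of~$L$ has length at most
six.
\end{theorem}
\begin{proof}
We take $r=3$, $k=4$ and a one-element lattice~$K$, and we apply
Proposition~\ref{prop:family} to $L=L_{4,4}$. By Corollary~\ref{cor:simple},
each simple homomorphic image of~$L$ is a section of~$S$ or of~$M_4$, and so
it has length at most six.
\end{proof}

In this example, the lower and the upper block are Fano planes with $16$
elements each. Thus $|S|=16+16-1+8=39$ and $|R_4|=16+16+20=52$. The
lattice~$L$ is the product of~$R_4$, of~$M_4$, and of one copy of each
simple section of~$S$ other than~$S$ itself. Its quasi-identities follow
from its identities together with quasi-identities in $78$ variables.

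\begin{theorem}\label{thm:alternating}
For every finite modular lattice~$K$ there are finite modular lattices
$L_0\leq L_1\leq L_2\leq\cdots$, each having~$K$ as a direct factor, such
that no $\Qv(L_i)$ is a variety, and~$L_i$ is finitely q-based if and only
if~$i$ is even.
\end{theorem}
\begin{proof}
Choose $r\geq3$ such that $k=2^r-1$ exceeds~$|K|$; then~\eqref{eq:rk} holds.
The lattice~$K$ is a subdirect product of simple lattices that are smaller
than~$S$, and so $\Qv(K\times L_{j,m})=\Qv(L_{j,m})$ for $k\leq j\leq m$.
Moreover, $L_{m,m}$ embeds into $L_{m,m+1}$, which embeds into
$L_{m+1,m+1}$. By Proposition~\ref{prop:family}, we may take for $L_{2i}$
and $L_{2i+1}$ suitable copies of $K\times L_{k+i,k+i}$ and
$K\times L_{k+i,k+i+1}$.
\end{proof}

\section{Characterization of the finite basis property for small lengths}
\label{sec:small}

The shadows in the previous section are not distributive. We shall now see
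that this is unavoidable. Long stacks of lattices are the tool used
in~\cite{Bel78,Tum84} to exclude a finite basis. In the next proof we
iterate such a stacking, with the omitted lattice itself as the building
block.

\begin{proposition}\label{prop:distributive}
Let~$L$ be a finite modular lattice, and let~$S$ be a finite simple lattice
with $S\notin\Qv(L)$. Suppose that $\Qv(L)$ contains a sublattice~$R$ of
$S\times\two^m$ that projects onto~$S$. Then~$L$ is not finitely q-based.
\end{proposition}
\begin{proof}
We choose~$R$ and~$m$ with~$m$ minimal; then $m\geq1$. By minimality, for
each $i\in[m]$ there are two elements of~$R$ that differ only in the $i$-th
coordinate from~$\two$. The lattice~$L$ is non-trivial, so $\two\in\Qv(L)$,
and hence~$S$ is not distributive. Consequently, the projection of~$R$
to~$\two^m$ is not injective. Taking the meet and the join of two elements
with the same image, we find $u<v$ in~$S$ and $d^*\in\two^m$ with
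$(u,d^*),(v,d^*)\in R$.

Seeking a contradiction, we assume that~$L$ is finitely q-based. Let
$\ell\in\N$ have the property stated in Lemma~\ref{lem:variables}, and set
$n=\ell m+1$.

\textbf{Construction}: For $N\geq0$ we define a sublattice~$B_N$ of a finite
product of copies of~$S$ and~$\two$. Its first coordinate lies in~$S$; we
call it the \emph{root} and denote the corresponding projection by~$\rho$.
Let $B_0=R$. Given~$B_N$, let~$W$ be the set of all tuples
\[
\bigl(x,(b_{ji})_{j\in[n],\,i\in[m]},d^0,\dots,d^n\bigr)
\in S\times B_N^{nm}\times(\two^m)^{n+1}
\]
such that $d^0\leq\dots\leq d^n$, all pairs $(x,d^j)$ lie in~$R$, and
\begin{equation}\label{eq:sandwich}
d^{j-1}_i=1\ \Rightarrow\ \rho(b_{ji})\geq v,\qquad
d^{j}_i=0\ \Rightarrow\ \rho(b_{ji})\leq u
\end{equation}
for all $j\in[n]$ and $i\in[m]$. Each of these conditions is preserved by
joins and meets, so~$W$ is a lattice. We let $B_{N+1}$ be its projection to
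$S\times B_N^{nm}$. We call the~$b_{ji}$ the \emph{children} of the element
$(x,(b_{ji}))$, and $d^0,\dots,d^n$ a \emph{witness} for it. All~$B_N$ are
finite members of $\Var(L)$.

Every~$B_N$ has elements $b^0<b^1$ with roots~$u$ and~$v$ that agree in all
other coordinates. For~$B_0$ these are $(u,d^*)$ and $(v,d^*)$. Given
$b^0,b^1\in B_N$, we define a homomorphism
\[
e\colon R\to B_{N+1},\qquad e(x,d)=\bigl(x,(b^{d_i})_{j\in[n],\,i\in[m]}\bigr),
\]
where the constant sequence $d,\dots,d$ serves as a witness. Then
$e(u,d^*)$ and $e(v,d^*)$ are the required elements of $B_{N+1}$. The
map~$e$ also shows that~$\rho$ is onto~$S$.

For all $j\in[n]$ and $i\in[m]$ there is an embedding
$\iota_{ji}\colon B_N\to B_{N+1}$ that places its argument as the child with
index $(j,i)$ and keeps the root and all other children constant. Indeed,
choose $(x,d)<(x,d')$ in~$R$ that differ only in the $i$-th coordinate
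from~$\two$, and use the witness with $d^0=\dots=d^{j-1}=d$ and
$d^j=\dots=d^n=d'$. Then~\eqref{eq:sandwich} does not restrict~$b_{ji}$, and
each other child can be taken to be~$b^0$ or~$b^1$.

\textbf{Claim 1}: \textit{$B_N\in\Qv(L)$ for all~$N$.}
This holds for $N=0$. Let $B_N\in\Qv(L)$, and let~$C$ be an $\ell$-generated
sublattice of $B_{N+1}$. We choose a witness for each generator. The
resulting elements of~$W$ generate a sublattice~$\hat C$ that projects
onto~$C$. A witness has at most~$m$ indices~$j$ with $d^{j-1}\neq d^j$. As
$n>\ell m$, there is~$j$ such that $d^{j-1}=d^j$ holds for all generators,
and hence throughout~$\hat C$. Since $u<v$, condition~\eqref{eq:sandwich}
then shows that on~$\hat C$ we have $d^j_i=1$ if and only if
$\rho(b_{ji})\geq v$. So the homomorphism $\hat C\to R$ that sends a tuple
to $(x,d^j)$ factors through~$C$. Together with the projections to the
children, it embeds~$C$ into $R\times B_N^{nm}$. Thus $C\in\Qv(L)$, and the
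choice of~$\ell$ gives $B_{N+1}\in\Qv(L)$.

\textbf{Claim 2}: \textit{If $\psi\colon B_N\to L$ is a homomorphism with
$\ker\psi\subseteq\ker\rho$, then $|\psi(B_N)|>N$.}
This is clear for $N=0$. Let $\psi\colon B_{N+1}\to L$ satisfy
$\ker\psi\subseteq\ker\rho$. If $\psi(e(x,d))$ depended only on~$x$, it
would define an embedding of~$S$ into~$L$. Hence~$\psi$ separates two
elements $e(x,d)$ and $e(x,d')$. As $\psi(B_{N+1})$ is finite and modular,
they are also separated by a homomorphism~$g$ from $B_{N+1}$ onto a simple
lattice such that $\ker\psi\subseteq\ker g$. By Lemma~\ref{lem:additivity},
one of the coordinate projections~$w$ of $B_{N+1}$, to~$S$ or to~$\two$,
satisfies $\ker w\subseteq\ker g$. The two elements differ only in the roots
of their children, so~$w$ is the projection to the root of some child, say
with index $(j,i)$. Then $w\circ\iota_{ji}=\rho$. In particular, $w$ maps
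onto the simple lattice~$S$, and therefore
$\ker w=\ker g\supseteq\ker\psi$.

It follows that the induction hypothesis applies to
$\psi\circ\iota_{ji}\colon B_N\to L$, whose image thus has more than~$N$
elements. The root is constant on $\iota_{ji}(B_N)$, but not on $B_{N+1}$,
and~$\psi$ separates elements with distinct roots. So the image of~$\psi$ is
strictly larger, which proves the claim.

Now let $N=|L|$. By Claim~1, the homomorphisms from~$B_N$ into~$L$ separate
points. By Lemma~\ref{lem:additivity}, the kernel of one of them is
contained in $\ker\rho$. By Claim~2, its image has more than~$|L|$ elements,
a contradiction.
\end{proof}

\begin{definition}[Linearly glued]
A finite modular lattice is \emph{linearly glued} if it is the union of
complemented intervals $[u_0,v_0],\dots,[u_h,v_h]$ with
$u_0\leq\dots\leq u_h$ and $v_0\leq\dots\leq v_h$.
\end{definition}

\begin{lemma}\label{lem:linear}
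Let~$p$ be a homomorphism from a finite modular lattice~$C$ onto a simple
linearly glued lattice~$S$. Then, for some $m\geq0$, a sublattice of
$S\times\two^m$ that projects onto~$S$ embeds into~$C$.
\end{lemma}
\begin{proof}
Let $[u_0,v_0],\dots,[u_h,v_h]$ be intervals of~$S$ as in the definition. We
set $z_i=\beta_p(u_i)$ and $I_i=[z_i,z_i\vee\alpha_p(v_i)]$.

We first show that~$p$ is injective on~$I_i$. Let~$s$ be an atom of
$[u_i,v_i]$. If $z_i<y\leq z_i\vee\alpha_p(s)$, then $u_i<p(y)\leq s$, so
$p(y)=s$ and $y\geq\alpha_p(s)$. Hence $z_i\vee\alpha_p(s)$ covers~$z_i$.
Since~$v_i$ is a join of atoms of $[u_i,v_i]$ and~$\alpha_p$ preserves
joins, the top of~$I_i$ is a join of atoms of~$I_i$. Thus all intervals
of~$I_i$ are complemented. Let $y\leq y'$ in~$I_i$ satisfy $p(y)=p(y')$, and
let~$c$ be a complement of~$y$ in $[z_i,y']$. Then
$p(c)=p(c\wedge y')=p(c\wedge y)=u_i$. So $c=z_i$ and $y=y'$. Injectivity
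follows.

The set $G=\{(s,i)\mid 0\leq i\leq h,\ u_i\leq s\leq v_i\}$ is a sublattice
of the product of~$S$ and the chain $\{0,\dots,h\}$, and it projects
onto~$S$. We define
\[
\varphi\colon G\to C,\qquad\varphi(s,i)=\alpha_p(s)\vee z_i.
\]
Then $\varphi(s,i)\in I_i$ and $p(\varphi(s,i))=s$. As
$z_0\leq\dots\leq z_h$, the map~$\varphi$ preserves joins. For $i\leq i'$,
the elements $\varphi(s,i)\wedge\varphi(s',i')$ and $\varphi(s\wedge s',i)$
both lie in~$I_i$ and are mapped by~$p$ to $s\wedge s'$. So they are equal,
and~$\varphi$ is a homomorphism.

Let $R=\varphi(G)$, and let~$\chi$ be a homomorphism from~$R$ onto a simple
lattice. By Lemma~\ref{lem:additivity}, $\chi\circ\varphi$ factors through
the projection of~$G$ to~$S$ or through its projection to the chain. In the
first case $\ker\chi=\ker(p|_R)$, because~$S$ is simple. In the second case
the image of~$\chi$ is isomorphic to~$\two$. Since such maps~$\chi$ separate
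the points of~$R$, the map $p|_R$ and finitely many homomorphisms
onto~$\two$ embed~$R$ into $S\times\two^m$. Moreover, $p(R)=S$.
\end{proof}

\begin{theorem}\label{thm:linear}
Let~$L$ be a finite modular lattice. If some simple linearly glued section
of~$L$ does not embed into~$L$, then~$L$ is not finitely q-based.
\end{theorem}
\begin{proof}
Let~$S$ be such a section. Then $S\notin\Qv(L)$, and by
Lemma~\ref{lem:linear} a sublattice of some $S\times\two^m$ that projects
onto~$S$ embeds into~$L$. Now Proposition~\ref{prop:distributive} applies.
\end{proof}

\begin{theorem}\label{thm:length-three}
Let~$L$ be a finite modular lattice all of whose simple homomorphic images
have length at most three. Then the following statements are equivalent.
\begin{enumerate}[\upshape(a)]
\item\label{item:fb} $L$ is finitely q-based.
\item\label{item:embed} Every simple section of~$L$ embeds into~$L$.
\item\label{item:var} $\Qv(L)$ is a variety.
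\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:simple}\eqref{item:variety}, \eqref{item:embed}
implies~\eqref{item:var}, and by Theorem~\ref{thm:mckenzie},
\eqref{item:var} implies~\eqref{item:fb}.

Assume~\eqref{item:fb}, and let~$S$ be a simple section of~$L$. As~$L$ is a
subdirect product of its simple homomorphic images,
Corollary~\ref{cor:simple}\eqref{item:sections} shows that~$S$ has length at
most three. Let~$v$ be the join of the atoms of~$S$, and let~$u$ be the meet
of its coatoms. The intervals $[0,v]$ and $[u,1]$ are complemented. They
cover~$S$, because every element other than~$0$ and~$1$ is an atom or a
coatom. Thus~$S$ is linearly glued, and by Theorem~\ref{thm:linear} it
embeds into~$L$. This proves~\eqref{item:embed}.
\end{proof}

Table~\ref{tab:summary} collects what we have shown about the conjecture.

\begin{table}[ht]
\begin{tabular}{cl}
\toprule
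$\lambda$ & Tumanov's conjecture\\
\midrule
$\leq3$ & true (Theorem~\ref{thm:length-three})\\
$4,5$ & not decided here\\
$\geq6$ & false (Theorem~\ref{thm:counterexample})\\
\bottomrule
\end{tabular}
\medskip
\caption{The conjecture for finite modular lattices whose simple homomorphic
images have length at most~$\lambda$.}\label{tab:summary}
\end{table}

\begin{thebibliography}{99}

\bibitem{AicBehRos23}
E.~Aichinger, M.~Behrisch, and B.~Rossi, \emph{On when the union of two
algebraic sets is algebraic}, arXiv preprint, September 2023.

\bibitem{BasLut23}
A.~O. Basheyeva and S.~M. Lutsak, \emph{On quasi-identities of finite
modular lattices.~II}, Bull. Karaganda Univ. Math. Ser. (2023).

\bibitem{Bel78}
V.~P. Belkin, \emph{Quasi-identities of finite rings and lattices}, Algebra
i Logika \textbf{17} (1978), 247--259.

\bibitem{BurSan81}
S.~Burris and H.~P. Sankappanavar, \emph{A course in universal algebra},
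Graduate Texts in Mathematics, vol.~78, Springer, New York, 1981.

\bibitem{Cze82}
G.~Cz\'edli, \emph{Factor lattices by tolerances}, Acta Sci. Math. (Szeged)
\textbf{44} (1982), 35--42.

\bibitem{DanMyaRem10}
E.~Yu. Daniyarova, A.~G. Myasnikov, and V.~N. Remeslennikov,
\emph{Algebraic geometry over algebraic structures. IV. Equational domains
and codomains}, Algebra i Logika \textbf{49} (2010), 715--756.

\bibitem{Dzi89}
W.~Dziobiak, \emph{Finitely generated congruence distributive quasivarieties
of algebras}, Fund. Math. \textbf{133} (1989), 47--57.

\bibitem{DziMarMcKNur09}
W.~Dziobiak, M.~Mar\'oti, R.~McKenzie, and A.~Nurakunov, \emph{The weak
extension property and finite axiomatizability for quasivarieties}, Fund.
Math. \textbf{202} (2009), 199--223.

\bibitem{GorSmi79}
V.~A. Gorbunov and D.~M. Smirnov, \emph{Finite algebras and the general
theory of quasivarieties}, Finite algebra and multiple-valued logic (Szeged,
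1979), Colloq. Math. Soc. J\'anos Bolyai, vol.~28, North-Holland, Amsterdam,
1981, pp.~325--332.

\bibitem{Gra11}
G.~Gr\"atzer, \emph{Lattice theory: foundation}, Birkh\"auser, Basel, 2011.

\bibitem{Her73}
C.~Herrmann, \emph{$S$-verklebte Summen von Verb\"anden}, Math. Z.
\textbf{130} (1973), 255--274.

\bibitem{Jon67}
B.~J\'onsson, \emph{Algebras whose congruence lattices are distributive},
Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{LutVorNur22}
S.~M. Lutsak, O.~A. Voronina, and G.~K. Nurakhmetova, \emph{On
quasi-identities of finite modular lattices}, J. Math. Mech. Comput. Sci.
(2022).

\bibitem{MarMcK04}
M.~Mar\'oti and R.~McKenzie, \emph{Finite basis problems and results for
quasivarieties}, Studia Logica \textbf{78} (2004), 293--320.

\bibitem{McK70}
R.~McKenzie, \emph{Equational bases for lattice theories}, Math. Scand.
\textbf{27} (1970), 24--38.

\bibitem{McK72}
R.~McKenzie, \emph{Equational bases and nonmodular lattice varieties},
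Trans. Amer. Math. Soc. \textbf{174} (1972), 1--43.

\bibitem{Pig88}
D.~Pigozzi, \emph{Finite basis theorems for relatively
congruence-distributive quasivarieties}, Trans. Amer. Math. Soc.
\textbf{310} (1988), 499--533.

\bibitem{Tum84}
V.~I. Tumanov, \emph{On finite lattices having no independent bases of
quasi-identities}, Math. Notes \textbf{36} (1984), 811--815.

\end{thebibliography}
\end{document}
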